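\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}{\begin{trivlist}\item[]{\bf Proof.}}{\hfill$\square$\end{trivlist}}

\newcommand{\C}{\mathbb{C}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\G}{{\cal G}}
\newcommand{\dist}{{\rm dist}}
\newcommand{\ddc}{{\rm dd^c}}
\newcommand{\dc}{{\rm d^c}}
\renewcommand{\d}{{\rm d}}
\newcommand{\m}[1]{\langle\mu,#1\rangle}

\title{Speed of mixing and Latt\`es factors for meromorphic maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a meromorphic self-map of large topological degree on a compact K\"ahler manifold, we improve the Dinh--Sibony rate of mixing of the equilibrium measure, unless the smallest Lyapunov exponent takes its least possible value. The improvement is strict for almost every endomorphism of $\P^k$. On $\P^1$ and $\P^2$, the Dinh--Sibony rate is optimal exactly when the map has a Latt\`es factor. On $\P^1$ we find the exact rate for every map.
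\end{abstract}

\section{Introduction}

Consider a compact connected K\"ahler manifold $(X,\omega)$ of dimension $k$, with $\int\omega^k=1$, and a dominating meromorphic map $f:X\to X$ whose topological degree $d_t$ exceeds the dynamical degree $d_{k-1}$. Let $\mu$ be its equilibrium measure. For $0<\alpha\le1$, the {\it rate of mixing} $\rho_\alpha$ is the infimum of the numbers $\rho$ such that, for some constant $A$,
$$|\m{(\psi\circ f^n)\varphi}-\m{\psi}\m{\varphi}|\le A\|\psi\|_\infty\|\varphi\|_\alpha\,\rho^n$$
for all $n\geq 0$, all $\psi\in L^\infty(\mu)$ and all $\alpha$-H\"older functions $\varphi$. Dinh and Sibony \cite{DS} proved that
$$\rho_1\le\theta:=(d_{k-1}/d_t)^{1/2}.$$
Smoothing gives $\rho_\alpha\le\rho_1^\alpha$. Later work extended this estimate to other observables, manifolds and measures \cite{DNS,Vu,BiD}. To our knowledge, $\theta^\alpha$ has remained the best general bound for $\rho_\alpha$.

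Latt\`es maps attain this bound, so an improvement has to use more than the dynamical degrees. We use the growth rate of real hypersurfaces,
$$d_{k-1/2}:=\limsup_{n\to\infty}\Big(\int\|(Df^n)^{-1}\|\,f^{n*}\omega^k\Big)^{1/n},$$
and the smallest Lyapunov exponent $\chi$ of $\mu$. It is known that $\chi\ge-\log\theta$ \cite{BD1,Guedj,DNT}. Our first result is the following (Theorem 4.1).

\medskip\noindent
{\it We always have $\rho_1\le d_{k-1/2}/d_t\le\theta$. The second inequality is strict whenever $\chi>-\log\theta$.}
\medskip

It remains to understand the equality case. Let $f$ be a holomorphic endomorphism of $\P^k$ of algebraic degree $d\ge2$, so that $\theta=d^{-1/2}$. It is a {\it Latt\`es map} if it is a finite quotient of an affine map of a complex torus whose linear part is $\sqrt d$ times a unitary map. We say that $f$ has a {\it Latt\`es factor} if $\pi\circ f=g\circ\pi$ for a dominating rational map $\pi:\P^k\to\P^s$, $1\le s\le k$, and a Latt\`es map $g$ of degree $d$. We prove the following (Theorems 5.1, 6.4 and 7.1).

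\medskip\noindent
{\it Fix $0<\alpha\le1$. For Lebesgue almost every endomorphism of degree $d$ of $\P^k$, we have $\rho_\alpha<d^{-\alpha/2}$. If $k\le2$, then for every endomorphism
$$\rho_\alpha=d^{-\alpha/2}\iff\chi=\tfrac12\log d\iff f\mbox{ has a Latt\`es factor.}$$
If $k=1$, then $\rho_\alpha=e^{P(\alpha)}/d$, where $P$ is the geometric pressure.}
\medskip

We do not obtain the classification for $k\ge3$, nor a formula for $\rho_\alpha$ for $k\ge2$, see Remark 7.4.

For expanding maps, pressure formulas for the essential spectral radius are classical \cite{GL}. Zdunik \cite{Z} and Berteloot--Dupont \cite{BeD} showed that $f$ is a Latt\`es map when $\mu$ is absolutely continuous, or equivalently when {\it all} exponents are minimal. Dujardin \cite{Du} asked whether one minimal exponent on $\P^2$ forces a Latt\`es factor. Let $T$ be the Green current. Under the assumption $\mu\ll T\wedge\omega$, Dupont and Tapiero \cite{DT} obtained a local formula close to Proposition 6.3, and Tapiero \cite{T} constructed, under a further hypothesis, an invariant foliation near the support of $\mu$.

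Section 2 collects the tools. Section 3 proves a large deviation estimate for inverse branches, which is the source of the strict inequality. The rate of mixing is studied in Sections 4 and 5. In Section 6 we attach an invariant current to a minimal exponent, and in Section 7 we use it to produce a Latt\`es factor.

\medskip\noindent
{\bf Notations.} Linear maps carry the Hilbert--Schmidt norm, $\|\cdot\|_\alpha$ is the H\"older norm (Lipschitz for $\alpha=1$), and $\|R\|$ is the mass of a current $R$. The positive constants $C,c$ do not depend on $n$ and may change from line to line.

\section{Backward orbits}

Put $\delta_n:=\int f^{n*}\omega^{k-1}\wedge\omega$ and $\Lambda:=d_t^{-1}f_*$. Since $f^*\mu=d_t\mu$, we have
$$\rho_\alpha=\limsup_{n\to\infty}\Big(\sup_{\|\varphi\|_\alpha\le1}\|\Lambda^n\varphi-\m{\varphi}\|_{L^1(\mu)}\Big)^{1/n}.$$

Let ${\cal W}$ be the set of bounded functions in the space $(W^{1,2}_*,\|\cdot\|_*)$ of \cite{DS} which are continuous outside a proper analytic set. We only need the following properties, proved in \cite[Sections 4, 5]{DS}. Lipschitz functions embed boundedly in ${\cal W}$, this space is stable under $\Lambda$ and $u\mapsto|u|$, and
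\begin{equation}\label{W}
\begin{gathered}
\big\||u|\big\|_*+\|\Lambda u\|_*+\|u\|_{L^1(\omega^k)}+|\m{u}|\le C\|u\|_*,\\
\|\Lambda^nu-\m{u}\|_*\le C_\epsilon(\theta+\epsilon)^n\|u\|_*.
\end{gathered}
\end{equation}
In particular, $d_t^{-n}f^{n*}\nu\to\mu$ for every absolutely continuous probability measure $\nu$. Quasi-psh functions are $\mu$-integrable \cite{DS2}. So the subadditive ergodic theorem applies, and $\frac1n\log\|(Df^n)^{-1}\|\to-\chi$ $\mu$-a.e.

Choose a proper analytic set $V$ such that $f$ is an unramified covering over $X\setminus V$. Put $V_1:=V$, $V_{n+1}:=V\cup f(V_n)$ and $V_\infty:=\bigcup V_n$. For $x\notin V_\infty$, let $\PP_x$ be the law of the backward orbit $\hat x=(x_0,x_1,\ldots)$ where $x_0=x$ and $x_{n+1}$ is chosen uniformly in $f^{-1}(x_n)$. Put $\PP:=\int\PP_x\,\omega^k(x)$, and write $\EE_x$, $\EE$ for the expectations. Let $g_n$ be the germ of inverse of $f^n$ sending $x_0$ to $x_n$, and $a_n:=\|Dg_n(x_0)\|$. Then
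\begin{equation}\label{mom}
\EE_x\varphi(x_n)=\Lambda^n\varphi(x),\qquad \EE a_n^2=k\delta_nd_t^{-n},\qquad \limsup(\EE a_n)^{1/n}=d_{k-1/2}/d_t.
\end{equation}

Let $D_n$ be the divisor obtained by pushing forward by $f^n$ the components of codimension 1 of $V$. The regularization theorem of \cite{DS3} gives $\int R\wedge f^{n*}\omega^{k-1}\le C\delta_n\|R\|$ for every positive closed $(1,1)$-current $R$, the integral being taken where $f^n$ is holomorphic. Hence $\|D_n\|\le C\delta_n$.

In the charts of a fixed finite atlas, let $\Delta_\xi$ be the disc with center $x$, radius $r$ and direction $\xi\in\P^{k-1}$. We use two classical facts.

{\bf (F1)} (Crofton, Lelong.) The average over $\xi$ of the mass of $R$ on $\Delta_\xi\setminus\{x\}$ is at most $Cr^{2-2k}\|R\|_{B(x,r)}$, and this is at most $C\|R\|$, uniformly in $x$ and $r$.

{\bf (F2)} There is $a_*>0$ such that a holomorphic disc in $X$ of radius $r$ and area $a\le a_*$ has derivative at most $C\sqrt a/r$ at its center \cite[Lemma 4.3.1]{MS}.

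A linear map is bounded, up to a constant, by its values on any set of directions of measure $1/2$. So (F2) also holds for maps $g$ on a ball of radius $r$, when $a:=r^{2-2k}\int\|Dg\|^2$ is small.

\section{Large deviations for inverse branches}

The function $\log\|(Df)^{-1}\|$ is unbounded, and we have no exponential moment for it. We replace such a moment by the two lemmas below. The first one is a drift argument, as used for Markov chains.

\begin{lemma}
Let $F$ be a compact set with $\mu(F)<\eta$. Then
$$\PP\big(\#\{i<m:\ x_i\in F\}\ge2\eta m\big)\le Ce^{-cm}.$$
\end{lemma}
\begin{proof}
Take a smooth function $u_0\ge1_F$ with $\m{u_0}<\eta$, and a small $\epsilon>0$. By (\ref{W}), if $L$ is large, the functions $u_{j+1}:=|\Lambda^Lu_j-\m{u_j}|$ satisfy $\|u_j\|_*\le\epsilon^{2j}\|u_0\|_*$. Put $W:=\sum_{j\ge0}\epsilon^{-j}u_j$. Then $W\ge1_F$, each $\EE W(x_l)$ is finite, and
$$\Lambda^LW\le\sum\epsilon^{-j}\big(u_{j+1}+\m{u_j}\big)\le\epsilon W+\eta-\epsilon$$
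provided that $\epsilon$ is small. It follows that $2^{1_F}\Lambda^L(1+W)\le(1+\eta)(1+W)$. By iteration,
$$\EE\,2^{\#\{i<m:\ x_{l+iL}\in F\}}\le C(1+\eta)^m\quad\mbox{for }0\le l<L.$$
Since $1+\eta<4^\eta$, Markov's inequality in each residue class gives the result.
\end{proof}

Fix $\theta<\lambda<1$, so that $\delta_nd_t^{-n}\le C\lambda^{2n}$. The next lemma adapts the construction of inverse branches in \cite{BD2,DNT}.

\begin{lemma}
There is $C_0$ with the following property. Let $N$ satisfy $\sum_{n>N}\lambda^n\le1/2$ and let $M\subset X\setminus V_N$ be compact. Then there are a constant $K$ and a stopping time $N<\tau\le\infty$, defined when $x_0\in M\setminus V_\infty$, such that
$$a_n\le K\ \mbox{ for }n<\tau,\qquad\PP_x(\tau=n)\le C_0\lambda^n\ \mbox{ for }x\in M\setminus V_\infty.$$
\end{lemma}
\begin{proof}
Say that a direction $\xi$ at $x_0$ {\it survives at time $n$} if $g_0,\ldots,g_n$ can be continued along $\Delta_\xi$, and the discs $g_j(\Delta_\xi)$ avoid $V$ for $j<n$ and have area at most $a_*$ for $j\le n$. By compactness, we can fix the radius $r$ so that all directions survive at time $N$. Let $m_n$ be the measure of the set of directions which survive at time $n-1$ but not at time $n$. A direction can be lost for two reasons.

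First, $g_{n-1}(\Delta_\xi)$ may meet $V$. As $g_{n-1}$ is locally biholomorphic along $\Delta_\xi$, the components of codimension at least 2 affect only a null set of directions. For a given $\xi$, the number of branches which meet the other components is at most the number of points of $\Delta_\xi\cap D_{n-1}$, counted with multiplicity.

If $V$ is avoided, $g_n$ can be continued along $\Delta_\xi$, but the area may exceed $a_*$. The number of such branches is at most $a_*^{-1}\int_{\Delta_\xi}f^n_*\omega$.

By (F1), $\EE_xm_n\le C_0\lambda^{2n}$ with $C_0$ independent of $r$. Let $\tau$ be the first $n$ such that $m_n>\lambda^n$. Then $\PP_x(\tau=n)\le C_0\lambda^n$. If $n<\tau$, at least half of the directions survive at time $n$, and (F2) gives $a_n\le C/r$.
\end{proof}

\begin{proposition}
If $0<\chi'<\chi$, then $\PP(a_n>e^{-\chi'n})\le Ce^{-cn}$.
\end{proposition}
\begin{proof}
We choose the constants in the following order. Take $\chi''<\chi$ and a small $\eta>0$ with $(1-3\eta)\chi''-\eta>\chi'$. Take $N$ as in Lemma 3.2 and so large that
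$$b:=1+C_0\sum_{t>N}\lambda^{t/2}<\lambda^{-\eta/2}.$$
Take an open neighbourhood $O$ of $V_N$ with $\mu(\overline O)<\eta/2$, and let $K,\tau$ be given by Lemma 3.2 for $M=X\setminus O$. Finally, let $G$ be the open set where $f^J$ is locally biholomorphic and $K\|(Df^J)^{-1}\|<e^{-\chi''J}$. If $J$ is large, the compact set $F:=\overline O\cup(X\setminus G)$ satisfies $\mu(F)<\eta$.

Let $m:=\lfloor n/J\rfloor$ and consider the indices $1\le i<m$. If $x_{iJ}\notin F$, let $\tau_i$ be the value of $\tau$ on the orbit starting at $x_{iJ}$. Call such an index {\it good} if $\tau_i=\infty$, and {\it unsafe} otherwise. By Lemma 3.1 applied to $f^J$, outside an event of probability $Ce^{-cn}$, at most $2\eta m$ indices satisfy $x_{iJ}\in F$.

Let $Y$ be the number of unsafe indices. Let $i_1$ be the first of them, and $i_{l+1}$ the first one which is at least $i_l+\tau_{i_l}$. Then $Y\le\sum\tau_{i_l}$. By the Markov property, a given list of values $(i_l,\tau_{i_l})=(j_l,t_l)$ has probability at most $\prod C_0\lambda^{t_l}$. Summing over all lists, we get $\EE\lambda^{-Y/2}\le b^m$. Hence $\PP(Y\ge\eta m)\le Ce^{-cn}$. Also, by (\ref{mom}), $\PP(\sup_ja_j>e^{\eta n})\le Ce^{-2\eta n}$.

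Outside these three events there are at least $(1-3\eta)m-1$ good indices. If $i$ is good, the derivative of the inverse branch from time $(i-1)J$ to any time $\ge iJ$ has norm at most $e^{-\chi''J}$. Cutting the orbit at these times $(i-1)J$, we obtain
$$a_n\le e^{\eta n}e^{-\chi''J((1-3\eta)m-1)}\le e^{-\chi'n}$$
for $n$ large.
\end{proof}

\section{Speed of mixing}

We follow the d-method of \cite{DS}, with the Poincar\'e inequality in $L^1$ instead of $L^2$.

\begin{theorem}
There is $A>0$ such that
$$|\m{(\psi\circ f^n)\varphi}-\m{\psi}\m{\varphi}|\le A\|\psi\|_\infty\|\varphi\|_1\sum_{m\ge n}\EE a_m$$
for all $n\ge0$, $\psi\in L^\infty(\mu)$ and $\varphi$ Lipschitz. Hence $\rho_1\le d_{k-1/2}/d_t\le\theta$. If $\chi>-\log\theta$, then $d_{k-1/2}/d_t<\theta$.
\end{theorem}
\begin{proof}
Fix a smooth probability measure $\nu$ with support in $X\setminus V$, and put $\nu_m:=d_t^{-m}f^{m*}\nu$. Then $\nu_1$ is smooth as well. Assume $\|\varphi\|_1\le1$ and put $u:=|\Lambda^n\varphi-\langle\nu,\Lambda^n\varphi\rangle|$. By the chain rule,
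$$|\nabla\Lambda^mu(x)|\le\EE_xa_{m+n}\quad\mbox{a.e.}$$
The function $\Lambda^mu$ is bounded, and is locally Lipschitz outside a proper analytic set. Almost every real line in a chart misses that set. So $\Lambda^mu\in W^{1,1}(X)$ and $\|\nabla\Lambda^mu\|_{L^1}\le\EE a_{m+n}$. In the same way, $\|\nabla\Lambda^n\varphi\|_{L^1}\le\EE a_n$. The Poincar\'e inequality gives
$$\langle\nu,u\rangle\le C\,\EE a_n,\qquad|\langle\nu_{m+1}-\nu_m,u\rangle|=|\langle\nu_1-\nu,\Lambda^mu\rangle|\le C\,\EE a_{m+n}.$$
Since $u$ is bounded and $\mu$-a.e.\ continuous, $\langle\nu_m,u\rangle\to\m{u}$. Therefore
$$\|\Lambda^n\varphi-\m{\varphi}\|_{L^1(\mu)}\le2\m{u}\le A\sum_{m\ge n}\EE a_m.$$

The inequality $d_{k-1/2}/d_t\le\theta$ follows from (\ref{mom}) and the Cauchy--Schwarz inequality. If $-\log\theta<\chi'<\chi$, Proposition 3.3 gives the better estimate
$$\EE a_n\le e^{-\chi'n}+(Ce^{-cn})^{1/2}(\EE a_n^2)^{1/2},$$
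and the last assertion follows.
\end{proof}

\section{Rational fractions}

Let $f$ be a rational fraction of degree $d\ge2$. Its geometric pressure is
$$P(\alpha):=\sup_\nu\Big(h_\nu(f)-\alpha\int\log\|Df\|\,\d\nu\Big),$$
where $\nu$ runs over the invariant probability measures on the Julia set. By \cite{Pr,PRS}, for every $x$ outside a set of Hausdorff dimension zero,
\begin{equation}\label{tree}
\limsup(\EE_xa_n^\alpha)^{1/n}=e^{P(\alpha)}/d.
\end{equation}
By (\ref{mom}), this number is at most $d^{-\alpha/2}$.

\begin{theorem}
For every $f$ and every $0<\alpha\le1$, we have $\rho_\alpha=e^{P(\alpha)}/d$.
\end{theorem}
\begin{proof}
We add to $V$ a cycle of length at least 3, so that Koebe's theorem applies to inverse branches in the spherical metric. We control the distortion along paths as in \cite{Pr}. Let $l_n(x,z)$ be the integral of $1/\dist(\cdot,V_n)$ on the geodesic from $x$ to $z$. Since $\#V_n\le Cn$, the mean of $l_n$ over all pairs is $O(\sqrt n)$. As $l_n$ increases with $n$, the Borel--Cantelli lemma along $n=2^j$ gives $l_n=o(n)$ a.e.

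So we can fix a non-exceptional point $x$ satisfying (\ref{tree}), and a point $z$, such that $l_n(y,z)=o(n)$ for all $y\in\{x\}\cup f^{-1}(x)$. For $y\in f^{-1}(x)$, continuation along the path through $z$ matches the backward orbits of $x$ with those of $y$. By Koebe's theorem, $\dist(x_n,y_n)\le e^{o(n)}a_n$, uniformly in the orbit.

Let $\|\varphi\|_\alpha\le1$ and $u:=|\Lambda^n\varphi-\Lambda^n\varphi(x)|$. Averaging over $y$, we get
$$|\Lambda^{m+1}u(x)-\Lambda^mu(x)|\le e^{o(m+n)}\EE_xa_{m+n}^\alpha.$$
Since $u(x)=0$ and $\Lambda^mu(x)\to\m{u}$, summing over $m$ gives $\rho_\alpha\le e^{P(\alpha)}/d$.

For the converse, recall that $\mu(B(x,r))\le Cr^c$ for all $x$ and $r$. So $\mu$-almost every $x$ satisfies (\ref{tree}) and, for a suitable $q$ and all large $n$, $\dist(x,V_n)\ge4r$ with $r:=n^{-q}$. As for any measure on a surface, we may also assume $\mu(B(x,r))\ge r^3$.

Let $0\le\kappa\le1$ be $r^{-1}$-Lipschitz, equal to 1 on $B(x,r)$ and to 0 outside $B:=B(x,2r)$. Put $\varphi:=a_n^\alpha\,\kappa\circ f^n$ on each of the $d^n$ disjoint sets $g_n(B)$, and $\varphi:=0$ elsewhere. By Koebe's theorem, $\|\varphi\|_\alpha\le Cr^{-\alpha}$. Moreover, $\Lambda^n\varphi=(\EE_xa_n^\alpha)\kappa$ and $\|\kappa-\m{\kappa}\|_{L^1(\mu)}\ge r^3/2$. We conclude with (\ref{tree}).
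\end{proof}

\section{An invariant current}

From now on, $f$ is a holomorphic endomorphism of $\P^k$ of degree $d\ge2$, $\omega$ is the Fubini--Study form and $\omega_n:=f^{n*}\omega$. The potentials of $d^{-n}\omega_n$ converge uniformly to the H\"older continuous potentials of the Green current $T$. We have $f^*T=dT$ and $\mu=T^k$, see \cite{DS4}.

When $\chi=\frac12\log d$, the numbers $d^{n/2}a_n$ turn out to be of order 1 for most orbits. A property of this kind, for the whole derivative, is the starting point of \cite{BeD}.

\begin{proposition}
Assume $\chi=\frac12\log d$. There is a $\PP$-integrable function $H$, whose value at $\hat x$ is a semipositive $(1,1)$-form at $x_0$, such that
\begin{equation}\label{equiv}
H(x_0,x_1,\ldots)=d\cdot g_1^*H(x_1,x_2,\ldots)\quad\mbox{a.e.},
\end{equation}
and such that $\Theta(x):=\EE_xH$ is a closed current of mass $1$ with $\Theta\wedge T^{k-1}=\mu$.
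\end{proposition}
\begin{proof}
{\it Construction.} Consider $Z_n:=\log(d^{n/2}a_n)$ as a function of $x_n$. Up to a constant, it is the difference of $\log\|\bigwedge^{k-1}Df^n\|$ and $\log\|\bigwedge^kDf^n\|$. These are logarithms of norms of holomorphic sections, and both satisfy $\ddc\ge-C(\omega+\omega_n)$. So $\ddc\Lambda^nZ_n$ is a difference of positive closed currents of bounded mass. As $T$ has bounded potentials, it follows that
$$|\EE Z_n-\m{Z_n}|=|\langle\omega^k-T^k,\Lambda^nZ_n\rangle|\le C.$$
By subadditivity and the hypothesis on $\chi$, we have $\m{Z_n}\ge0$. By (\ref{mom}), $\EE e^{2Z_n}=k$. Hence $\EE|Z_n|\le C$.

Let $\kappa$ be a smooth decreasing function, equal to 1 on $]-\infty,1]$ and to 0 on $[2,\infty[$. Put $H_n:=d^ng_n^*\omega$, whose trace is $e^{2Z_n}$. Along a subsequence, for each integer $M\geq1$, the Ces\`aro means of $\kappa(Z_n/M)H_n$ have a weak$^*$ limit $H^M$ in $L^\infty(\PP)$. These limits increase to an integrable function $H$, which is not zero because $\EE|Z_n|\le C$.

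The difference $Z_{n+1}(x_0,x_1,\ldots)-Z_n(x_1,x_2,\ldots)$ is bounded by a finite function of $x_1$. Where this function is at most $M$, we have
$$H^{3M}(x_0,\ldots)\ge d\cdot g_1^*H^M(x_1,\ldots),\qquad H^{M}(x_0,\ldots)\le d\cdot g_1^*H^{3M}(x_1,\ldots).$$
Letting $M\to\infty$, we get (\ref{equiv}).

{\it Closedness.} We can assume $k\ge2$. Put $\kappa_n:=\kappa(Z_n/M)$. Let $R$ be a smooth positive closed $(k-1,k-1)$-form. Take a smooth increasing function $b$ with $|b|\le2M$ and $b'\ge1$ on $[M,2M]$. If $Z$ is smooth and $\ddc Z$ is a difference of positive forms cohomologous to $C(\omega+\omega_n)$, then
$$\int b'(Z)\,\d Z\wedge\dc Z\wedge R=-\int b(Z)\,\ddc Z\wedge R\le CM\int(\omega+\omega_n)\wedge R.$$
We apply this after replacing each $\log\|\cdot\|$ in $Z_n$ by $\frac12\log(\|\cdot\|^2+\epsilon)$. Fatou's lemma gives
$$\int\d\kappa_n\wedge\dc\kappa_n\wedge R\le CM^{-1}\int(\omega+\omega_n)\wedge R.$$
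Taking $R=\omega^{k-1}$, we see that $\kappa_n\in W^{1,2}$. Now take $R=\omega\wedge\omega_n^{k-2}$. For a smooth $(k-2,k-1)$-form $\gamma$, the Cauchy--Schwarz inequality yields
$$\Big|\int\partial\kappa_n\wedge\omega\wedge f^{n*}\gamma\Big|^2\le C_\gamma\int\d\kappa_n\wedge\dc\kappa_n\wedge R\ \int\omega_n\wedge R\le C_\gamma M^{-1}d^{2(k-1)n}.$$
Since $\EE_x(\kappa_nH_n)=d^{-(k-1)n}f^n_*(\kappa_n\omega)$, we obtain $\langle\partial\,\EE_xH^M,\gamma\rangle=O(M^{-1/2})$. So $\Theta$ is closed. We multiply $H$ by a constant so that $\|\Theta\|=1$.

{\it Intersection with $T^{k-1}$.} By (\ref{equiv}),
\begin{equation}\label{mart}
\EE(H\,|\,x_0,\ldots,x_n)=d^ng_n^*\Theta.
\end{equation}
Hence, for every smooth function $\varphi$,
$$\int\varphi\,\Theta\wedge(d^{-n}\omega_n)^{k-1}=\int\EE_x\big(\varphi(x_n)H\big)\wedge\omega^{k-1}.$$
The left side tends to $\langle\Theta\wedge T^{k-1},\varphi\rangle$. For each $m$, $\EE(\varphi(x_n)\,|\,x_0,\ldots,x_m)=\Lambda^{n-m}\varphi(x_m)$ tends to $\m{\varphi}$ in probability. So $\varphi(x_n)\to\m{\varphi}$ weakly$^*$ in $L^\infty(\PP)$, and the right side tends to $\m{\varphi}$.
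\end{proof}

We now show that $H$ is analytic along inverse branches. Fix an affine chart $\C^k$. For a bounded convex open set $U\subset\C^k$, let $\G_U$ be the set of sequences $g=(g_n)$ of successive inverse branches defined on $U$ such that the diameter of $g_n(U)$ tends to 0. For $x\in U\setminus V_\infty$, the measure $\PP_x$ induces on $\G_U$ a measure $p$ which does not depend on $x$. Thus $\PP$ restricts to $\omega^k\otimes p$ on $U\times\G_U$. The case of a point in the next lemma is due to Briend and Duval \cite{BD1}.

\begin{lemma}
Let $\gamma$ be the point $x$, for $\mu$-almost every $x$, or the real segment $[x,y]$, for Lebesgue almost every $(x,y)$. For every $\epsilon>0$, $\gamma$ has a convex neighbourhood $U$ with $p(\G_U)\ge1-\epsilon$.
\end{lemma}
\begin{proof}
The function $F(x):=\sum d^{n/2}\EE_xa_n^2$ is the trace of the positive closed current $\sum d^{n/2-kn}f^n_*\omega$. Let $\gamma_r$ be the $r$-neighbourhood of $\gamma$. We may assume that $\gamma\cap V_\infty=\varnothing$, that $F$ is integrable for the length on $\gamma$, and that $\int_{\gamma_{2r}}F\le Cr^{2k-2}$ for some arbitrarily small $r$. This follows from (F1) for a point, and from the theorems of Fubini and Fatou for a segment.

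We may also assume that $\sum\PP_x(\dist(x_n,V)<d^{-n/5})<\infty$. Indeed, the integral of this series against $\mu$ is finite because $\log\dist(\cdot,V)\in L^1(\mu)$. The same holds against $\omega^k$, by (\ref{W}) applied to cut-off functions with Lipschitz constant $d^{n/5}$.

Put $U_n:=\gamma_{r(1+1/n)}$. By Markov's inequality, there are $C$ and a large $N$, independent of $r$, such that the following holds for all $n\ge N$ outside an event of probability $\epsilon$. We have $\dist(x_n,V)\ge d^{-n/5}$, the length of $g_n(\gamma)$ is at most $Cd^{-n/4}$, and $\int_{U_n}\|Dg_n\|^2\le Cd^{-n/2}r^{2k-2}$ if $g_n$ is defined on $U_n$.

Choose $r$ so small that $U_N\cap V_N=\varnothing$. Then $g_N$ is defined on $U_N$. If $g_n$ is defined on $U_n$, then (F2) gives $\|Dg_n\|\le Cn^{2k}d^{-n/4}/r$ on $U_{n+1}$. So $g_n(U_{n+1})$ has diameter at most $Cn^{2k}d^{-n/4}<d^{-n/5}$. It avoids $V$, and $g_{n+1}$ is defined on $U_{n+1}$. We take $U:=\gamma_r$.
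\end{proof}

Let ${\cal C}(U)$ be the cone of forms $\ddc\sum|h_i|^2$, where the $h_i$ are holomorphic on $U$ and the series converges locally uniformly. Such forms are real analytic. The cone is closed in $L^1_{\rm loc}$. Indeed, if the $h_i$ vanish at a fixed point of $U$, the kernel $\sum h_i(x)\overline{h_i(y)}$ is locally bounded in terms of the mass, and Montel's theorem applies. A limit kernel is positive definite, so it has the same form.

\begin{proposition}
Assume $\chi=\frac12\log d$. For $p$-almost every $g\in\G_U$, the function $H$ coincides a.e.\ on $U\times\{g\}$ with a form $H_g\in{\cal C}(U)$. A subsequence of $d^ng_n^*\Theta$ converges to $H_g$ in $L^1(U)$, and $H_g\wedge T^{k-1}=\mu$ on $U$.
\end{proposition}
\begin{proof}
We ignore the normalizing constant of $H$ in the first assertion. Let $m_n(g)$ be the mass of $H_n$ on $U$, so that $\int m_n\,\d p\le1$. Let $U'\Subset U$ and fix $L$. By (F2), if $M$ and $n$ are large, then on $U'\times\G_U$
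$$1_{\{m_n\le L\}}H_n\le\kappa(Z_n/M)H_n.$$
Conversely, for all $L$ and $M$,
$$\kappa(Z_n/M)H_n\le1_{\{m_n\le L\}}H_n+e^{4M}1_{\{m_n>L\}}\omega,$$
and $p(m_n>L)\le1/L$. So, along a further subsequence, $H$ is also the increasing limit in $L$ of the weak limits of the Ces\`aro means of $1_{\{m_n\le L\}}H_n$.

This truncation does not depend on the point of $U$. By Mazur's lemma, for almost every $g$, the form $H$ is a limit in $L^1_{\rm loc}(U)$ of positive combinations of the $g_n^*\omega$ with $n$ arbitrarily large. As $g_n(U)$ shrinks, $g_n^*\omega$ is within a factor $1+o(1)$ of the pull-back of a flat metric, which belongs to ${\cal C}(U)$. This proves the first assertion.

The second one follows from (\ref{mart}) and the martingale convergence theorem. Finally, $d^ng_n^*\Theta\wedge T^{k-1}=d^{kn}g_n^*\mu=\mu$ on $U$. We can pass to the limit because $T$ has continuous potentials.
\end{proof}

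\begin{theorem}
If $\chi=\frac12\log d$, then $f$ has a periodic point, of some period $m$, whose multipliers $\lambda=(\lambda_1,\ldots,\lambda_k)$ satisfy $\lambda^I\overline\lambda^J=d^m$ for some non-zero multi-indices $I,J\in\mathbb N^k$. Consequently, for Lebesgue almost every endomorphism of degree $d$, we have $\rho_\alpha<d^{-\alpha/2}$ for all $0<\alpha\le1$.
\end{theorem}
\begin{proof}
By Lemma 6.2 and Proposition 6.3, there is a smooth form $H_0$ with $H_0\wedge T^{k-1}=\mu$ on an open set meeting ${\rm supp}\,\mu$. This set contains a repelling periodic point $a\in{\rm supp}\,\mu$ \cite{BD1,DS4}. Let $m$ be its period and $g$ the inverse branch of $f^m$ fixing $a$. On a small neighbourhood $B$ of $a$ with $g(B)\subset B$, we have $g^{j*}H_0\wedge T^{k-1}=d^{-jm}\mu$ for all $j\geq0$.

Let $Q$ be the characteristic polynomial of $g^*$ on the $l$-jets of $(1,1)$-forms at $a$. Its roots have the form $\lambda^{-I}\overline\lambda^{-J}$ with $I,J\ne0$. The form $H':=Q(g^*)H_0$ has zero $l$-jet at $a$, and
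$$g^{j*}H'\wedge T^{k-1}=Q(d^{-m})\,d^{-jm}\mu\quad\mbox{on }B.$$
If $l$ is large, the left side is $o(d^{-jm})$ as $j\to\infty$. Hence $Q(d^{-m})=0$.

Fix $m,I,J$. Let $A_i$ and $B_j$ be the values of $\lambda^I$ and $\lambda^J$ over all fixed points of $f^m$, counted with multiplicity, and all orderings of the multipliers. Then $\prod_{i,j}(A_i\overline B_j-d^m)$ is a real analytic function on the connected manifold of endomorphisms of degree $d$. It does not vanish at the power map, whose multipliers are $0$ or $d^m$. So its zero set has measure zero. We conclude with Theorem 4.1.
\end{proof}

\section{Latt\`es factors}

\begin{theorem}
Let $f$ be a holomorphic endomorphism of degree $d\ge2$ of $\P^1$ or $\P^2$, and $0<\alpha\le1$. The following properties are equivalent:

{\rm (i)} $\rho_\alpha=d^{-\alpha/2}$;\qquad {\rm (ii)} $\chi=\frac12\log d$;\qquad {\rm (iii)} $f$ has a Latt\`es factor.
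\end{theorem}

Theorem 4.1 shows that (i) implies (ii). Assume (iii), with $\pi\circ f=g\circ\pi$. Take a smooth function $\psi_0$ such that $\psi:=\psi_0\circ\pi$ satisfies $\m{\psi}=0$ and $\m{\psi^2}>0$. Away from the critical values of the covering by the torus, $\|Dg^n\|\le Cd^{n/2}$. So there is a smooth function $\kappa\ge0$ with $\m{\kappa}>0$ such that $\varphi_n:=\kappa\cdot(\psi_0\circ g^n\circ\pi)$ satisfies $\|\varphi_n\|_\alpha\le Cd^{n\alpha/2}$. By mixing, $\m{(\psi\circ f^n)\varphi_n}\to\m{\kappa}\m{\psi^2}>0$. This gives (i), in any dimension.

Assume now (ii). If $k=1$, Proposition 6.1 says that $\mu=\Theta$ is absolutely continuous, so $f$ is a Latt\`es map \cite{Z}. Suppose $k=2$. Put $\sigma:=T\wedge\omega$ and write $\Theta=T+\ddc v$, where the sum of $v$ and a local potential of $T$ is psh. We use standard results of Bedford--Taylor theory, see \cite{BT,GZ}.

\begin{lemma}
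We can normalize $v$ so that $v\le0$ everywhere and $v=0$ $\sigma$-a.e.
\end{lemma}
\begin{proof}
Let $t\in\mathbb R$ satisfy $\mu(v=t)=0$, and put $w:=\max(v,t)$. By plurifine locality, the probability measure $(T+\ddc w)\wedge T$ is equal to $\Theta\wedge T=\mu$ on $\{v>t\}$ and to $T^2=\mu$ on $\{v<t\}$. So $\ddc w\wedge T=0$, and hence $\int\d w\wedge\dc w\wedge T=0$. By the Cauchy--Schwarz inequality, $b(w)T$ is closed for every smooth function $b$.

Suppose that $w$ is not $\sigma$-a.e.\ constant. Then there are $b_1,b_2\ge0$ with disjoint compact supports such that $T_i:=b_i(w)T\ne0$. Since $T_i\le CT$, these currents have bounded potentials. Choose $b$ equal to 1 on the support of $b_1$ and to 0 on that of $b_2$. The function $b(w)$ is bounded and quasi-continuous. As $b(w)T_1=T_1$, a decreasing regularization of the potential of $T_2$ gives
$$\int b(w)\,T_1\wedge T_2=\|T_1\|\|T_2\|>0.$$
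As $b(w)T_2=0$, regularizing $T_1$ shows that the same integral is 0. This is a contradiction.

Letting $t\to-\infty$, we see that $v$ is $\sigma$-a.e.\ constant, say 0. Regularizing one factor of $T\wedge T$ in the same way, we get $v=0$ $\mu$-a.e. The domination principle, which says that $v\le0$ a.e.\ for $T^2$ implies $v\le0$ everywhere, completes the proof.
\end{proof}

\begin{lemma}
We have $H(\hat x)=\Theta(x_0)$ a.e. In particular, $f^*\Theta=d\cdot\Theta$ a.e.
\end{lemma}
\begin{proof}
We only use convex polytopes with rational vertices, so that Proposition 6.3 is applied countably many times. Let $B$ be such an open set meeting ${\rm supp}\,\mu$, and $G$ a potential of $T$ on $B$. We first show that $H_g$ is the same for almost all $g\in\G_B$.

The psh functions $\phi_n:=G+d^nv\circ g_n$ are potentials of $d^ng_n^*\Theta$. By Lemma 7.2, $\phi_n\le G$, with equality $\sigma$-a.e. So a subsequence converges to a potential $\phi_g\le G$ of $H_g$, which is real analytic. Along this subsequence, $\limsup\phi_n\le\phi_g$ at every point. Hence $\phi_g=G$ on ${\rm supp}\,T\cap B$.

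If $\phi_g\ne\phi_{g'}$, then ${\rm supp}\,T\cap B$ lies in a proper real analytic set. Since $T$ has H\"older potentials, $\sigma$ has no mass on sets of real dimension $\leq 2$. Neither has $\mu=H_g\wedge T$ in $B$. So, near some point of ${\rm supp}\,\mu$, the current $T$ is supported by a smooth connected analytic hypersurface $\{r=0\}$. From $rT=0$ we get $\partial r\wedge T=0$ and $\ddc r\wedge T=0$. Thus the Levi form vanishes on ${\rm supp}\,T$, hence identically, by the same dimension argument. By Cartan's theorem, the hypersurface is $\{{\rm Im}\,z=0\}$ for a holomorphic coordinate $z$. Then $\d z\wedge T=0$, and $T$ has a potential depending only on $z$. This gives $\mu=T\wedge T=0$ near the point, a contradiction.

Now fix $\epsilon>0$. By Lemma 6.2, we can take $B$ with $p(\G_B)\ge1-\epsilon$, and almost every $x$ lies in a set $U$ which meets $B$ and satisfies $p(\G_U)\ge1-\epsilon$. On a subset of $\G_U$ of measure at least $1-2\epsilon$, the forms $H_g$ coincide on $U\cap B$. By analyticity they coincide on $U$. So $H$ takes a single value with $\PP_x$-probability at least $1-2\epsilon$. Let $\epsilon\to0$. The last assertion is (\ref{equiv}).
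\end{proof}

\noindent{\bf End of the proof of Theorem 7.1.}
By Lemma 7.3, $\Theta\in{\cal C}(B)$ for some $B$ with $\mu(B)>0$. The preimages of every point outside a proper algebraic set equidistribute towards $\mu$ \cite{BD2,DS4}. If $x\notin V_N$, the proportion of its backward orbits, counted with multiplicity, which meet $V$ is at most $\sum_{n\ge N}d^{-2n}{\rm mult}_xD_n\le Cd^{-N}$. So there is an algebraic curve $Y$ such that every $x\notin Y$ has a local inverse branch with values in $B$. Since $f^*\Theta=d\cdot\Theta$, the current $\Theta$ is locally of the form $\ddc\sum|h_i|^2$ on $\P^2\setminus Y$. In particular, it is non-zero a.e.

The pointwise product $\Theta\wedge\Theta$ has finite mass, by regularization and Fatou's lemma, and is invariant under $d^{-2}f^*$. If it is not zero, it is a multiple of $\mu$. Then $\mu$ is absolutely continuous and $f$ is a Latt\`es map \cite{BeD}.

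Assume that $\Theta\wedge\Theta=0$. The $\d h_i$ are then proportional, and the kernel of $\Theta$ defines a singular holomorphic foliation ${\cal F}$ on $\P^2\setminus Y$. We claim that ${\cal F}$ is algebraic. In any affine chart, let $Q$ be an equation of $Y$, and let $e$ be a constant vector not everywhere tangent to ${\cal F}$. The function $\Theta(e,\overline e)$ is locally integrable on $\C^2$, and its logarithm is psh outside $Y$. By the submean inequality, it is locally $O(|Q|^{-4})$. So $\log\Theta(e,\overline e)+4\log|Q|$ extends to a psh function. Its Lelong number is at least 2 at the points outside $Y$ where $e$ is tangent to ${\cal F}$. By Siu's theorem, these points lie in a proper analytic subset of $\C^2$. Thus the slope of ${\cal F}$ omits three values outside a proper analytic set. By Picard's theorem it is meromorphic, which proves the claim.

In a flow box with transverse coordinate $h$, we have $\Theta=\varrho\,i\d h\wedge\d\overline h$. As $\Theta$ is closed, $\varrho$ depends only on $h$. So $\Theta$ defines an absolutely continuous transverse measure $\nu$, invariant under holonomy.

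Some component $\Gamma$ of $Y$ is invariant by ${\cal F}$. Otherwise, the flow boxes show that $\Theta$ is smooth outside a finite set. Write $\Theta=e^{2u}i\xi\wedge\overline\xi$ locally, where $\xi$ is a section of $\Omega^1\otimes{\cal O}(l)$, $l\ge2$, with isolated zeros, defining ${\cal F}$. The local functions $u$ are psh outside $Y$, and would extend across $Y$. Then $\ddc u$ would be a positive current in the class of ${\cal O}(-l)$, which is impossible.

The components of the preimage of an ${\cal F}$-invariant curve are ${\cal F}$-invariant. Suppose that there are only finitely many irreducible invariant curves. Then $f^{-1}$ permutes them, and $f^{m*}\Gamma=d^m\Gamma$ for some $m\ge1$. Compose the action of $f^m$ on a generic transversal to $\Gamma$ with a holonomy map along $\Gamma$. We obtain a germ, conjugate to $z\mapsto z^{d^m}$, which pulls back $\nu$ to $d^m\nu$. So $\nu(|z|<r)=\nu(|z|<r^{d^m})$ for $r$ small. As $\nu$ has no atom, it vanishes near 0. This contradicts the fact that $\Theta\ne0$ a.e.

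Hence ${\cal F}$ has infinitely many invariant algebraic curves. By the Darboux--Jouanolou theorem \cite{J}, it has a rational first integral $\pi:\P^2\to\P^1$, which we choose with irreducible generic fibers (invariant foliations are studied in general in \cite{FP}). Then $\pi\circ f=g\circ\pi$ for a rational fraction $g$, and $\Theta=\pi^*\nu$ for a finite absolutely continuous measure $\nu$ with $g^*\nu=d\cdot\nu$. So $g$ has degree $d$ and its equilibrium measure is absolutely continuous. It is a Latt\`es map by \cite{Z}.\hfill$\square$

\begin{remark}\rm
{\bf (a)} When $k\ge2$, the equality $\rho_1=d_{k-1/2}/d_t$ can fail, and a minimal exponent need not imply $\rho_1=\theta$ on a general manifold. Let $A=\left(\begin{smallmatrix}3&1\\1&2\end{smallmatrix}\right)$ act on $(\C/\mathbb Z[i])^2$. Here $e^{-\chi}=\theta=d_{3/2}/d_t=2/(5-\sqrt5)$. The product of the coordinates of a non-zero integer vector $w$ in an eigenbasis is bounded away from 0, so $|A^nw|\ge c\,5^{n/2}$. Fourier series then give $\rho_1\le5^{-1/2}<\theta$.

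{\bf (b)} We do not know whether Theorem 7.1 holds on $\P^k$ for $k\ge3$. Only the implication from (ii) to (iii) is missing. Section 6 is valid in every dimension, but our proofs of Lemmas 7.2 and 7.3, and the construction of the first integral, use $k=2$.
\end{remark}

\end{document}
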